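\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

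\begin{document}

\title{Common Divisors of Minors and Degrees of Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farnsteiner's rank-degree formula says that the $j$-degrees of a module of constant $j$-rank and of its dual add up to $j$ times the $j$-rank. We prove it by taking greatest common divisors on both sides of one classical identity between minors. The argument needs neither the gluing of morphisms nor vector bundles, and it extends the formula, with an explicit correction term, to modules whose rank is not constant. It also yields the parity theorem for self-dual modules over finite group schemes.
\end{abstract}

\maketitle

\section*{Introduction}
Let $(\fg,[p])$ be a restricted Lie algebra over an algebraically closed field $k$ of characteristic $p>0$, and fix $j\in\{1,\ldots,p-1\}$. Every element $x$ of the nullcone $V(\fg):=\{x\in\fg \ ; \ x^{[p]}=0\}$ acts on a restricted $\fg$-module $M$ by a nilpotent operator $x_M$. The largest rank of the powers $x_M^j$ is denoted $\rk^j(M)$, and $M$ has {\it constant $j$-rank} if this value is attained at every $x\neq 0$, cf.\ \cite{FP10}. When $V(\fg)$ is a linear subspace, the Pl\"ucker coordinates of $\im x_M^j$ define a rational map between projective spaces. Its degree is the {\it $j$-degree} $\deg^j(M)$, an invariant introduced by Farnsteiner \cite{Fa} and studied further in \cite{CF}. The purpose of this note is a short proof of the main result of \cite{Fa}:

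\begin{ThmA}
Assume that $V(\fg)$ is a linear subspace of dimension $\neq 1$. Then every restricted $\fg$-module $M$ of constant $j$-rank satisfies
\[ \deg^j(M)+\deg^j(M^\ast)=j\rk^j(M).\]
\end{ThmA}

The preprint \cite{Fa} does not mention the condition on the dimension, but the formula is false without it (see the Example in Section \ref{S:RD}). Theorem \ref{RD} gives the correct formula for all dimensions and all modules.

The proof rests on the identity
\[ \Delta_{I,J}\,\Delta_{K,L}=\Delta_{K,J}\,\Delta_{I,L}\]
between the $(d\times d)$-minors of a matrix of rank $\le d$. For the matrix of $x_M^j$, the two factors on the right run through the Pl\"ucker coordinates belonging to $M$ and to $M^\ast$. We take the greatest common divisor over all $K,L$ and count degrees. The same computation proves the second theorem of \cite{Fa}, in which $[i]$ stands for a Jordan block of size $i$.

\begin{ThmB}
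Let $M\cong M^\ast$ be a module for a finite group scheme $\cG$ that has an elementary abelian subgroup scheme of rank $\ge 2$.
\begin{enumerate}
\item If $j$ is odd and $M$ has constant $j$-rank, then $\rk^j(M)$ is even.
\item If $M$ has constant Jordan type $\bigoplus_{i=1}^p a_i[i]$, then $a_i$ is even for every even $i$.
\end{enumerate}
\end{ThmB}

The closest earlier argument is the original one \cite[(4.2.2)]{Fa}, and the idea of factoring the minors of $x_M^j$ is taken from there. In that proof, the images are first shown to form a morphism with a global defining system. The factorization is then assembled from a pairing of exterior powers and from comparisons of defining systems on two open coverings. Here one greatest common divisor replaces all of these steps.

A second proof uses the vector bundles of Friedlander and Pevtsova \cite{FP11}, an approach alluded to in \cite{Fa}. One shows that the image $\cF$ of the operator $M\otimes\cO\lra M\otimes\cO(j)$ is locally free, identifies $\cF(-j)$ and $\cF^\vee$ with pull-backs of tautological bundles on Grassmannians, and compares first Chern classes. For symmetric matrices of linear forms, the Chern class computation appears in Ilic--Landsberg \cite[\S2]{IL}. That proof is brief once the theory of bundles is in place. Ours needs only determinants and unique factorization, and it applies without change when the rank is not constant.

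The linear algebra involved has a long history, and we claim only the shortened route to Theorems A and B. Factorizations of minors occur in the structure theorems of Buchsbaum--Eisenbud \cite{BE}, and minors divided by their greatest common divisor are the ``reduced minors'' of systems theory, cf.\ Lin \cite{Li}. For forms in two variables, Theorem \ref{MF1} below is a version of the index sum theorem for matrix polynomials \cite[Thm.\ 6.5]{DDM}, which goes back to Van Dooren (see \cite{ADHM}). None of these results, and no result of \cite{Fa}, is used in our proofs.

\bigskip

\section{Degrees and minors}\label{S:DM}
This section contains the whole argument, in the language of matrices. All vector spaces, algebras and modules are finite-dimensional over $k$, apart from polynomial rings. A {\it form} on a vector space $V$ is a homogeneous element of the polynomial ring $k[V]$. Divisors of non-zero forms are again forms. Equations involving greatest common divisors are understood up to a non-zero scalar.

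\subsection{Degrees of rational maps}
If $(f_K)$ and $(g_L)$ are finite families in $k[V]$, each with a non-zero member, then
\begin{equation}\label{gcd}
\gcd_{K,L}(f_Kg_L)=\gcd_K(f_K)\cdot\gcd_L(g_L).
\end{equation}
Indeed, if $m$ denotes the multiplicity of a given prime, then this prime occurs on either side with multiplicity $\min_Km(f_K)+\min_Lm(g_L)$.

\begin{Definition}
Let $\varphi:\PP(V)\dashrightarrow\PP^N$ be a rational map, given on some non-empty open set by a family $(f_K)$ of forms of degree $e$. The {\it degree} of $\varphi$ is
\[ \deg(\varphi):=e-\deg\gcd_K(f_K).\]
\end{Definition}

This is the degree that remains after cancelling the common factor, as in \cite[\S1.1]{Fa}. It does not depend on the family: if $(g_K)$ is another one, then $f_Kg_L=g_Kf_L$ for all $K,L$, so that $f_K\gcd_L(g_L)=g_K\gcd_L(f_L)$, and we compare degrees for some $K$ with $f_K\ne0$. Linear changes of coordinates in the source or the target alter neither $e$ nor the degree of the greatest common divisor. Hence they preserve $\deg(\varphi)$.

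\subsection{Matrices of forms}
Let $\theta:V\lra\Mat_n(k)$ be a map whose entries are forms of degree $j$, and let $d$ be the largest rank of the matrices $\theta(x)$. For $d$-element subsets $K,L\subseteq\{1,\ldots,n\}$, the minor $\Delta_{K,L}$ of $\theta$ with rows $K$ and columns $L$ is a form of degree $jd$. We put
\[ h_\theta:=\gcd_{K,L}(\Delta_{K,L})\]
and write $\deg(\theta)$ for the degree of the rational map that sends $[x]$ to the Pl\"ucker coordinates of $\im\theta(x)$. These coordinates are the maximal minors of any $(n\times d)$-matrix whose columns form a basis of $\im\theta(x)$. For $d=0$ we set $h_\theta:=1$ and $\deg(\theta):=0$.

\begin{Thm}\label{MF1}
We have $\deg(\theta)+\deg(\theta^{\tr})=jd-\deg(h_\theta)$.
\end{Thm}

\begin{proof}
We may assume $d>0$. Choose $I,J$ with $\Delta_{I,J}\neq0$, and put
\[ a:=\gcd_K(\Delta_{K,J}), \qquad b:=\gcd_L(\Delta_{I,L}).\]
Wherever $\Delta_{I,J}(x)\ne0$, the columns of $\theta(x)$ indexed by $J$ form a basis of its image, whose Pl\"ucker coordinates are thus $(\Delta_{K,J}(x))_K$. Hence $\deg(\theta)=jd-\deg(a)$. Using the rows indexed by $I$, we get $\deg(\theta^{\tr})=jd-\deg(b)$.

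Each matrix $\theta(x)$ has rank $\le d$, so it is the product of an $(n\times d)$-matrix $B$ and a $(d\times n)$-matrix $C$. Then $\Delta_{K,L}(x)=\det(B_K)\det(C_L)$, where $B_K$ consists of the rows $K$ of $B$ and $C_L$ of the columns $L$ of $C$. It follows that
\[ \Delta_{I,J}\,\Delta_{K,L}=\Delta_{K,J}\,\Delta_{I,L}\qquad\text{for all } K,L.\]
Taking the greatest common divisor over $K,L$ and using \eqref{gcd}, we find $\Delta_{I,J}\,h_\theta=ab$. Therefore
\[ \deg(\theta)+\deg(\theta^{\tr})=2jd-\deg(ab)=jd-\deg(h_\theta). \qedhere\]
\end{proof}

\begin{Cor}\label{MF2}
If $\theta(x)$ has the same rank $d$ for all $x$ outside a subspace $V_0\subseteq V$ of codimension $\ge2$, then $h_\theta=1$ and $\deg(\theta)+\deg(\theta^{\tr})=jd$.
\end{Cor}

\begin{proof}
The minors of size $d+1$ vanish on the dense set $V\smallsetminus V_0$, so $d$ is the largest rank. At a zero of $h_\theta$ all minors of size $d$ vanish, so all zeros of $h_\theta$ lie in $V_0$. Choose a plane that meets $V_0$ only in $0$. A form of positive degree has a non-trivial zero on this plane. Hence $h_\theta$ is constant, and Theorem \ref{MF1} applies.
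\end{proof}

\bigskip

\section{The rank-degree formula}\label{S:RD}
We now return to restricted Lie algebras, assuming that $V(\fg)$ is a subspace of $\fg$. After choosing a basis of a restricted $\fg$-module $M$, we have the matrix
\[ \theta_M:V(\fg)\lra\Mat_n(k) \ \ ; \ \ x\mapsto x_M^j\]
of forms of degree $j$. Its largest rank is $\rk^j(M)$, and the definition of the $j$-degree in \cite[\S4.1]{Fa} reads $\deg^j(M)=\deg(\theta_M)$. The following result contains Theorem A.

\begin{Theorem}\label{RD}
Every restricted $\fg$-module $M$ satisfies
\[ \deg^j(M)+\deg^j(M^\ast)=j\rk^j(M)-\deg(h_{\theta_M}).\]
The last term is zero if $M$ has constant $j$-rank and $\dim_kV(\fg)\neq1$.
\end{Theorem}

\begin{proof}
In the dual basis, $x$ acts on $M^\ast$ by $-x_M^{\tr}$. Thus $\theta_{M^\ast}=(-1)^j\theta_M^{\tr}$, so that $\deg^j(M^\ast)=\deg(\theta_M^{\tr})$, and the formula is Theorem \ref{MF1}. For $\dim_kV(\fg)\ge2$, the second claim is Corollary \ref{MF2} with $V_0=(0)$. For $V(\fg)=(0)$, all terms are zero.
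\end{proof}

\begin{Example}
Let $\fg=kx$ with $x^{[p]}=0$, and let $M=k[x]/(x^p)$ be the regular module. It has constant $j$-rank $p-j>0$. Since $\PP(V(\fg))$ is a point, both $j$-degrees are $0$. The correction term is $\deg(h_{\theta_M})=j(p-j)$, so the one-dimensional case has to be excluded from Theorem A.
\end{Example}

\begin{Remark}
By the Nullstellensatz, an irreducible polynomial divides $h_{\theta_M}$ precisely when $\rk(x_M^j)<\rk^j(M)$ along its zero set. Hence the formula of Theorem A holds for $M$ if and only if the locus in $V(\fg)$ where the rank drops contains no hypersurface.
\end{Remark}

\bigskip

\section{Modules for finite group schemes}\label{S:FG}
Let $\cG$ be a finite group scheme with group algebra $k\cG:=k[\cG]^\ast$. Following \cite{FP05}, a {\it $p$-point} of $\cG$ is a flat algebra homomorphism $\alpha:k[T]/(T^p)\lra k\cG$ whose image lies in $k\cU$ for some abelian unipotent subgroup scheme $\cU$. A $\cG$-module $M$ has {\it constant $j$-rank} $\rk^j(M)$ if $\alpha(T)^j_M$ has this rank for every $p$-point $\alpha$. It has {\it constant Jordan type} $\bigoplus_{i=1}^pa_i[i]$ if each $\alpha(T)_M$ has exactly $a_i$ Jordan blocks of size $i$, for every $i$.

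Two standard facts on finite-dimensional Hopf algebras over $k$ are needed in order to produce $p$-points.
\begin{enumerate}
\item[(H1)] A commutative local Hopf algebra is isomorphic, as an algebra, to
\[ k[X_1,\ldots,X_r]/(X_1^{p^{e_1}},\ldots,X_r^{p^{e_r}})\]
for some $r\ge0$ and $e_i\ge1$, see \cite[(14.4)]{Wa}.
\item[(H2)] A Hopf algebra is a free module over each of its Hopf subalgebras, see \cite{NZ}.
\end{enumerate}

\subsection{Elementary abelian group schemes}
An abelian finite group scheme $\cE$ is {\it elementary abelian} if it is generated by subgroup schemes isomorphic to $\ZZ/(p)$ or to Frobenius kernels $\GG_{a(s)}$ of the additive group. The group algebras of these subgroups are generated by elements with $p$-th power $0$, so the same is true of the commutative algebra $k\cE$. Consequently, $k\cE$ is local and $x^p=0$ for all $x$ in $R:=\Rad(k\cE)$. By (H1),
\[ k\cE\cong k[X_1,\ldots,X_r]/(X_1^p,\ldots,X_r^p), \qquad r=\dim_kR/R^2.\]
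We call $r$ the {\it rank} of $\cE$.

\begin{Remark}
In \cite{Fa} the rank is defined by the dimensions of spaces of equivalence classes of $p$-points, two $p$-points being equivalent if the same modules become projective along them. Rank $\ge2$ in that sense forces $r\ge2$, which is all that Theorem B requires. Indeed, for $r\le1$ the only possible non-trivial subgroup scheme is $\cE$ itself, and its $p$-points are isomorphisms, hence all equivalent.
\end{Remark}

\begin{Lem}\label{EA1}
Let $\cE\subseteq\cG$ be elementary abelian. For each $x\in R\smallsetminus R^2$, the assignment $T\mapsto x$ defines a $p$-point of $\cG$.
\end{Lem}

\begin{proof}
Choose $x=x_1,x_2,\ldots,x_r\in R$ lifting a basis of $R/R^2$. These elements generate $k\cE$, so $X_i\mapsto x_i$ defines a surjection $k[X_1,\ldots,X_r]/(X_1^p,\ldots,X_r^p)\lra k\cE$. It is bijective, as both algebras have dimension $p^r$. Hence $k\cE$ is free over $k[x]\cong k[T]/(T^p)$, and by (H2) so is $k\cG$. Finally, $\cE$ is unipotent because $k\cE$ is local.
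\end{proof}

For an $\cE$-module $M$, we consider $\theta_M(x):=x_M^j$ as a matrix of forms on the entire radical $R$ and put $\deg^j(M):=\deg(\theta_M)$, in agreement with \cite[\S6.2]{Fa}. A change of basis of $M$ changes the Pl\"ucker coordinates linearly, so isomorphic modules have the same $j$-degree. For $\cG=\cE$, the next result is \cite[(6.2.5)]{Fa}.

\begin{Prop}\label{EA2}
Let $\cE\subseteq\cG$ be elementary abelian of rank $\ge2$. Every $\cG$-module $M$ of constant $j$-rank satisfies
\[ \deg^j(M|_\cE)+\deg^j(M^\ast|_\cE)=j\rk^j(M).\]
\end{Prop}

\begin{proof}
The antipode $\eta$ is an automorphism of the commutative algebra $k\cE$, so it restricts to a linear automorphism of $R$. Since $\theta_{M^\ast}(x)=\theta_M(\eta(x))^{\tr}$, we get $\deg^j(M^\ast|_\cE)=\deg(\theta_M^{\tr})$. By Lemma \ref{EA1}, the matrix $\theta_M(x)$ has rank $\rk^j(M)$ for all $x$ outside $R^2$, a subspace of $R$ of codimension $r\ge2$. Now apply Corollary \ref{MF2}.
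\end{proof}

\subsection{Self-dual modules}
It remains to read off the parities.

\begin{proof}[Proof of Theorem B]
(1) As $M\cong M^\ast$, Proposition \ref{EA2} gives $j\rk^j(M)=2\deg^j(M|_\cE)$. For odd $j$, the rank is therefore even.

(2) For a $p$-point $\alpha$ and $\ell\ge1$, the operator $\alpha(T)_M^\ell$ has rank $\rho_\ell:=\sum_{i>\ell}(i-\ell)a_i$, independently of $\alpha$. If $\ell$ is odd, then $\rho_\ell$ is even: this follows from (1) for $\ell<p$, while $\rho_\ell=0$ for $\ell\ge p$. Hence $a_i=\rho_{i-1}-2\rho_i+\rho_{i+1}$ is even for every even $i$.
\end{proof}

\bigskip

\end{document}
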